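\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\ZZp{\ZZ_{>0}}
\newcommand\PP{\mathbb{P}}
\newcommand\xx{\mathbf{x}}
\newcommand\nn{\mathbf{n}}
\newcommand\kk{\mathbf{k}}
\newcommand\dd{\,\mathrm{d}}
\newcommand{\Atwo}{{\mathbf A}_2}
\newcommand{\ee}{\boldsymbol{\eta}}
\newcommand\e{\eta}
\newcommand\al{\alpha}
\newcommand\Ga{\mathbb{G}_\mathrm{a}}
\newcommand\Gm{\mathbb{G}_\mathrm{m}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\vol}{vol}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the quintic $\Atwo$ surface]{A short proof of
  Manin's conjecture for the quintic del Pezzo surface of type $\Atwo$}
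\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short, elementary and self-contained proof of Derenthal's
  asymptotic formula for the split quintic del Pezzo surface of type $\Atwo$,
  with the smaller error term $O(B(\log B)^3)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The five equations
\begin{equation}\label{eq:surface}
  \begin{split}
    &x_0x_2-x_1x_5 = x_0x_2-x_3x_4 = x_0x_3+x_1^2+x_1x_4\\ =
    {}&x_0x_5+x_1x_4+x_4^2 = x_3x_5+x_1x_2+x_2x_4 = 0
  \end{split}
\end{equation}
cut out a split quintic del Pezzo surface $S \subset \PP^5$ over $\QQ$ of
singularity type $\Atwo$. Removing its four lines leaves an open subset $U$.

For a point $\xx \in S(\QQ)$ given by a primitive vector
$(x_0,\dots,x_5) \in \ZZ^6$, put $H(\xx) := \max_i |x_i|$. This note is about
the counting function
\[N_{U,H}(B) := \#\{\xx \in U(\QQ) \mid H(\xx) \le B\}.\]

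\begin{theorem}
  For $B \ge 2$,
  \[N_{U,H}(B) = \frac{\omega_\infty}{864}\prod_p\left(1-\frac 1 p\right)^5
  \left(1+\frac 5 p+\frac 1 {p^2}\right) B(\log B)^4+O(B(\log B)^3),\]
  where $\omega_\infty$ is the volume of the set of
  $(t_1,t_5,t_6) \in \RR^3$ with $t_5>0$ and
  \begin{equation}\label{eq:omega}
    |t_5|,\ |t_1|,\ |t_1t_5^2t_6^2+t_1^2t_6|,\ |t_1t_5t_6|,\
    |t_5^2t_6+t_1|,\ |t_5^3t_6^2+t_1t_5t_6|\le 1.
  \end{equation}
\end{theorem}

With the error term $O(B(\log B)^{4-1/5})$, this is the theorem of Derenthal
\cite{Der07}. It confirms Manin's conjecture \cite{FMT} for $S$; see
\cite[Section~1]{Der07} for the relation of the constant to Peyre's prediction
\cite{Peyre}.

The surface $S$ is an equivariant compactification of a group
$\Ga \rtimes \Gm$ \cite{DL}. Such compactifications are treated by adelic
methods in \cite{TT}, \cite{Wang} and \cite{TTT}, under various hypotheses. The
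most general of these results, \cite[Theorem~1]{TTT}, gives the leading term
without an explicit error term. We use none of them.

The proof in \cite{Der07}, which builds on \cite{BD}, counts solutions of the
torsor equation \eqref{eq:torsor} below. After summing over $\al_1,\al_2$, it
continues with the larger of $\e_5$ and $|\e_6|$. This leads to three ranges.
One is bounded by a dyadic decomposition, each of the others needs its own
chain of M\"obius inversions and partial summations, and a Tauberian theorem
finishes the argument.

We keep Derenthal's variables and, in a symmetric form, his first summation.
Two observations replace the rest. First, in suitable coordinates the height
depends on $\e_4$ only through a factor $\e_4^2$. So we sum over $\e_4$ next:
apart from an arithmetic weight, this sum is just $1+2+\dots+n$, and no
division into ranges is needed. Second, the weight can be removed from all six
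variables $\e_i$ by one convolution. This merely rescales two real parameters,
and our main estimate (Lemma~\ref{lem:three}) holds uniformly for all of their
values.

Several ingredients have precedents. Summing over $\al_1,\al_2,\e_4$ first
amounts to counting along the fibers of a conic bundle, as is done for other
del Pezzo surfaces in \cite{Loughran} and \cite{Browning}. M\"obius inversion
in several variables at once is used in \cite{Peyre} and \cite{Salberger}, and
averages of weights like ours are studied in general in \cite{Der09}. The
number $1/864$ arises as a difference of two volumes of simplices, as it does
in \cite[Section~8]{Der07}. No result of these papers is needed below.

Section~\ref{sec:torsor} derives the parametrization from \eqref{eq:surface},
and Section~\ref{sec:real} prepares one Riemann sum. We sum over
$\al_1,\al_2$ in Section~\ref{sec:first}, and over the other variables, without
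the weight, in Section~\ref{sec:second}. The weight is restored in
Section~\ref{sec:final}. All implied constants are absolute, and $B \ge 2$
throughout.

\section{Passage to a universal torsor}\label{sec:torsor}

For $x_0=0$, the equations \eqref{eq:surface} reduce to
$x_1+x_4=x_1x_3=x_1x_5=x_3x_5=0$, which describes three lines. For $x_0=1$,
their solutions are
\begin{equation}\label{eq:chart}
  \xx=(1,\ u,\ uvw,\ uw,\ v,\ vw), \qquad u+v+w=0,
\end{equation}
and $w=0$ is the fourth line. Thus $U(\QQ)$ is the set of $(u,w) \in \QQ^2$
with $w \ne 0$. We always write $v=-u-w$, and we put
\[h(u,w) := \max\{1,|u|,|v|,|uw|,|vw|,|uvw|\}.\]
The map $(u,w) \mapsto (-u,-w)$ preserves $h$ and $H$, so it is enough to count
the points with $w>0$.

For $\ee=(\e_1,\dots,\e_6) \in \ZZp^6$, let
\[D(\ee) := \e_1^2\e_2^2\e_3^3\e_4^2\e_5, \qquad
W(\ee) := \frac{\e_5\e_6}{\e_1\e_2\e_3}, \qquad
\Pi(\ee) := \e_1\cdots\e_6.\]
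Note that $W(\ee)$ does not involve $\e_4$. The following lemma is a form of
the parametrization in \cite[Section~2]{Der07}.

\begin{lemma}\label{lem:torsor}
  The formulas $u=\al_1/(\e_2\e_3\e_4\e_5)$ and $w=W(\ee)$ give a bijection
  between the points $\xx \in U(\QQ)$ with $w>0$ and the
  $(\ee,\al_1,\al_2) \in \ZZp^6\times\ZZ^2$ satisfying
  \begin{gather}
    \label{eq:torsor} \e_1\al_1+\e_2\al_2+\e_4\e_5^2\e_6=0,\\
    \label{eq:cpe} \gcd(\e_1,\e_2)=\gcd(\e_4,\e_1\e_2\e_6)
    =\gcd(\e_1\e_2\e_3,\e_5\e_6)=1,\\
    \label{eq:cpa} \gcd(\al_1\al_2,\e_3\e_4\e_5)=1.
  \end{gather}
  Moreover, $H(\xx)=D(\ee)h(u,w)$.
\end{lemma}

\begin{proof}
  Given a point, write $w=a/b$ and $bu=r/m$ in lowest terms, with $a,b,m>0$.
  Then $bv=s/m$ in lowest terms, where $r+s+am=0$. Let
  \[\e_1:=\gcd(r,b), \qquad \e_2:=\gcd(s,b), \qquad \e_5:=\gcd(a,m).\]
  Both $\e_1$ and $\e_2$ are coprime to $am=-r-s$, and hence to each other.
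  Therefore,
  \begin{equation}\label{eq:factor}
    b=\e_1\e_2\e_3,\quad m=\e_4\e_5,\quad a=\e_5\e_6,\quad
    r=\e_1\al_1,\quad s=\e_2\al_2
  \end{equation}
  defines a tuple of integers satisfying \eqref{eq:torsor} and \eqref{eq:cpe}.

  Conversely, take a tuple satisfying \eqref{eq:torsor} and \eqref{eq:cpe}, and
  define $a,b,m,r,s$ by \eqref{eq:factor}. Then $\gcd(a,b)=1$,
  $\gcd(a,m)=\e_5$ and $\gcd(\e_1\e_2,am)=1$. So the tuple comes from a point,
  necessarily $(u,w)=(r/(bm),a/b)$, if and only if $\gcd(r,m)=1$,
  $\gcd(r,b)=\e_1$ and $\gcd(s,b)=\e_2$, that is,
  \[\gcd(\al_1,\e_2\e_3m)=\gcd(\al_2,\e_1\e_3)=1.\]
  This is equivalent to \eqref{eq:cpa}, because \eqref{eq:torsor} and
  $\gcd(\e_1\e_2,am)=1$ imply $\gcd(\al_1,\e_2)=\gcd(\al_2,\e_1)=1$ and
  $\gcd(\al_1,m)=\gcd(\al_2,m)$.

  To find the height, multiply \eqref{eq:chart} by
  $b^3m^2=\e_1\e_2\e_5D(\ee)$. The result is
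  \[(b^3m^2,\ b^2mr,\ ars,\ abmr,\ b^2ms,\ abms).\]
  Its entries have greatest common divisor $G=\gcd(b^3m^2,bmr,bms,ars)$, and we
  must show that $G=\e_1\e_2\e_5$. Only primes $p \mid bm$ can divide either
  side. If $p \mid m$, then $p \nmid rs$, so both sides have the same $p$-part
  as $\gcd(bm,a)=\e_5$. If $p \mid b$ and $p \nmid m$, then $p \nmid am$, so
  $p$ divides at most one of $r,s$, and both sides have the same $p$-part as
  $\gcd(b,rs)$.
\end{proof}

\section{A real-valued function}\label{sec:real}

For $w>0$, define
\[\rho(w) := \int_\RR \frac{\dd u}{h(u,w)}, \qquad
\psi(w) := \min\{w^{-1/2},w^{-5/4}\}.\]
The function $\psi$ is decreasing and integrable on $(0,\infty)$. We write
$\mathbf 1_{y \le 1}$ for the indicator function of the condition $y \le 1$.

\begin{lemma}\label{lem:real}
  For all $w,y>0$, the following hold.
  \begin{enumerate}
  \item\label{it:bound} $\rho(w) \le \int_\RR h(u,w)^{-7/8} \dd u \ll \psi(w)$.
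  \item\label{it:omega} $\int_0^\infty \rho(t) \dd t = \omega_\infty/2$.
  \item\label{it:riemann} $y\sum_{n \ge 1}\rho(ny) =
    (\omega_\infty/2)\,\mathbf 1_{y \le 1}+O(\min\{y,1/y\}^{1/4})$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first inequality in \eqref{it:bound} holds since $h \ge 1$. From
  $|uw|+|vw| \ge w^2$, we get $h(u,w) \gg 1+w^2+w\min\{u^2,v^2\}$. By the
  symmetry between $u$ and $v$,
  \[\int_\RR \frac{\dd u}{h(u,w)^{7/8}} \ll
  \int_\RR \frac{\dd u}{(1+w^2+wu^2)^{7/8}}
  \ll \frac{1}{w^{1/2}(1+w^2)^{3/8}} \le \psi(w).\]

  For \eqref{it:omega}, substitute $(t_1,t_5,t_6)=(zu,z,w/z)$ with $z>0$ and
  $u,w \in \RR$. This preserves volume and turns the six polynomials in
  \eqref{eq:omega} into $z$, $zu$, $-zuvw$, $zuw$, $-zv$, $-zvw$. The region
  becomes $0<z\le 1/h(u,w)$, and $w>0$ accounts for half of its volume.

  For \eqref{it:riemann}, note that
  $h(u,w) \le h(\lambda u,\lambda w) \le \lambda^3h(u,w)$ if $\lambda \ge 1$,
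  so that $\lambda^{-2} \le \rho(\lambda w)/\rho(w) \le \lambda$. For
  $ny \le w \le (n+1)y$, this gives $\rho(ny)=\rho(w)(1+O(1/n))$, where
  $1/n \le 2y/w$. Hence
  \[y\sum_{n \ge 1}\rho(ny) = \int_y^\infty \rho(w)\bigl(1+O(y/w)\bigr)\dd w.\]
  If $y>1$, this is $\ll \int_y^\infty w^{-5/4}\dd w \ll y^{-1/4}$. If
  $y \le 1$, it differs from $\omega_\infty/2$ by
  $\ll \int_0^y w^{-1/2}\dd w+y\int_y^\infty w^{-3/2}\dd w \ll y^{1/2}$.
\end{proof}

\section{Estimating $N_{U,H}(B)$ -- first step}\label{sec:first}

For a prime $p$ and $I \subset \{1,\dots,6\}$, let
\[\theta_p(I) :=
\begin{cases}
  1, & I=\emptyset,\{1\},\{2\},\{6\},\\
  1-2/p, & I=\{3\},\\
  1-1/p, & I=\{4\},\{5\},\{1,3\},\{2,3\},\{3,4\},\{4,5\},\{5,6\},\\
  0, & \text{otherwise.}
\end{cases}\]
Put $I_p(\ee):=\{i : p \mid \e_i\}$. Condition \eqref{eq:cpe} says precisely
that every $I_p(\ee)$ is one of the twelve sets listed. We define, for $z,w>0$,
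\[\theta(\ee) := \prod_p\theta_p(I_p(\ee)), \qquad
F(z,w) := 2zw\cdot\vol\{u \in \RR \mid zh(u,w) \le 1\}.\]
Since $h(u,w) \ge \max\{1,w/2\}$, the set in the definition of $F$ is empty
unless $z \le 1$ and $zw \le 2$.

\begin{lemma}\label{lem:first}
  We have
  \[N_{U,H}(B) = B\sum_{\ee \in \ZZp^6}\frac{\theta(\ee)}{\Pi(\ee)}\,
  F\left(\frac{D(\ee)}{B},W(\ee)\right)+O(B(\log B)^2),\]
  and the sum has only finitely many nonzero terms.
\end{lemma}

\begin{proof}
  If $\ee$ violates \eqref{eq:cpe}, it contributes to neither side. Fix $\ee$
  satisfying \eqref{eq:cpe} and let $q:=\e_3\e_4\e_5$. As $\gcd(\e_1,\e_2)=1$,
  the solutions of \eqref{eq:torsor} are
  \[(\al_1,\al_2)=(c_1+\e_2t,\ c_2-\e_1t), \qquad t \in \ZZ,\]
  for some $c_1,c_2 \in \ZZ$. Then $u=(t+c_1/\e_2)/q$. The height condition
  $D(\ee)h(u,W(\ee)) \le B$ consists of boundedly many inequalities of degree
  at most $2$ in $t$. So it defines a union $\mathcal J \subset \RR$ of $O(1)$
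  bounded intervals, which is empty unless
  \begin{equation}\label{eq:range}
    D(\ee)W(\ee)=q\,\Pi(\ee)=\e_1\e_2\e_6q^2 \le 2B.
  \end{equation}
  By the first identity in \eqref{eq:range}, its length is
  \[\vol \mathcal J = q\cdot\vol\{u \mid D(\ee)h(u,W(\ee)) \le B\}
  = \frac{B}{2\Pi(\ee)}\,F\left(\frac{D(\ee)}{B},W(\ee)\right).\]

  Let $\nu(d)$ be the number of classes $t$ modulo $d$ with
  $d \mid \al_1\al_2$; this is a multiplicative function. Consider a prime
  $p \mid q$. If $p \mid \e_1\e_2$, then by \eqref{eq:torsor} and
  \eqref{eq:cpe}, one of $\al_1,\al_2$ is a nonzero constant modulo $p$ and the
  other has one root. If $p \nmid \e_1\e_2$, each has one root, and by
  \eqref{eq:torsor} the two roots coincide exactly when $p \mid \e_4\e_5\e_6$.
  Thus $\nu(p)=2$ if $I_p(\ee)=\{3\}$, and $\nu(p)=1$ otherwise. This shows
  that $\prod_{p \mid q}(1-\nu(p)/p)=\theta(\ee)$.

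  By M\"obius inversion, the number of integers $t \in \mathcal J$ satisfying
  \eqref{eq:cpa} is
  \[\sum_{d \mid q}\mu(d)\nu(d)\left(\frac{\vol \mathcal J}{d}+O(1)\right)
  = \theta(\ee)\vol \mathcal J+O(q^{1/2}),\]
  since $\prod_{p \mid q}3 \ll q^{1/2}$. We sum over the $\ee$ satisfying
  \eqref{eq:range}, and multiply by $2$ to include the points with $w<0$. There
  are at most $2B/(\e_1\e_2q^2)$ values of $\e_6$, so the total error is
  \[\ll \sum_{\e_1,\e_2 \le 2B}\ \sum_{\e_3,\e_4,\e_5 \ge 1}
  \frac{B}{\e_1\e_2(\e_3\e_4\e_5)^{3/2}} \ll B(\log B)^2.\qedhere\]
\end{proof}

\section{Estimating $N_{U,H}(B)$ -- second step}\label{sec:second}

In this section, we evaluate the sum of Lemma~\ref{lem:first} without the
weight $\theta$, beginning with its last three variables. Let
$\log^+x:=\max\{0,\log x\}$.

\begin{lemma}\label{lem:three}
  Uniformly for all real $P,Q>0$, we have
  \[\sum_{n_4,n_5,n_6 \ge 1}\frac{1}{n_4n_5n_6}\,
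  F\left(\frac{n_4^2n_5}{P},\frac{n_5n_6}{Q}\right)
  = \frac{\omega_\infty}{2}\log^+\min\{P,Q\}+O(1).\]
\end{lemma}

\begin{proof}
  For every $X>0$,
  \begin{equation}\label{eq:gauss}
    \sum_{n \ge 1,\ n^2 \le X}2n = X+O(X^{7/8}).
  \end{equation}
  Indeed, the error is $O(X^{1/2})$ for $X \ge 1$, and the sum is empty for
  $X<1$.

  Only $n_5 \le P$ contribute. Fix such an $n_5$, and put $x:=n_5/P$ and
  $y:=n_5/Q$. We insert the definition of $F$, whose terms are nonnegative, and
  apply \eqref{eq:gauss} under the integral sign:
  \[\begin{split}
    \sum_{n_4,n_6}\frac{F(n_4^2x,n_6y)}{n_4n_6}
    &= xy\sum_{n_6}\int_\RR\ \sum_{n_4^2 \le 1/(xh(u,n_6y))}2n_4 \dd u\\
    &= y\sum_{n_6}\Bigl(\rho(n_6y)+O\bigl(x^{1/8}\psi(n_6y)\bigr)\Bigr)\\
    &= \frac{\omega_\infty}{2}\,\mathbf 1_{y \le 1}
    +O\bigl(\min\{y,1/y\}^{1/4}+x^{1/8}\bigr).
  \end{split}\]
  The second line uses Lemma~\ref{lem:real}\eqref{it:bound}. The third uses
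  Lemma~\ref{lem:real}\eqref{it:riemann} and
  $y\sum_{n}\psi(ny) \le \int_0^\infty\psi(w)\dd w \ll 1$.

  Now divide by $n_5$ and sum over $n_5 \le P$. The main term gives
  $\omega_\infty/2$ times
  $\sum_{n_5 \le \min\{P,Q\}}1/n_5=\log^+\min\{P,Q\}+O(1)$. The error is
  \[\ll \sum_{n_5 \le Q}\frac{(n_5/Q)^{1/4}}{n_5}
  +\sum_{n_5>Q}\frac{(Q/n_5)^{1/4}}{n_5}
  +\sum_{n_5 \le P}\frac{(n_5/P)^{1/8}}{n_5} \ll 1.\qedhere\]
\end{proof}

For $\kk \in \ZZp^6$, define
\[M_\kk(B) := \sum_{\nn \in \ZZp^6}\frac{1}{\Pi(\nn)}\,
F\left(\frac{D(\kk)D(\nn)}{B},W(\kk)W(\nn)\right).\]

\begin{lemma}\label{lem:six}
  Uniformly for all $\kk \in \ZZp^6$, we have
  \[M_\kk(B) = \frac{\omega_\infty}{864}(\log B)^4
  +O\bigl((\log B)^3\log(2\Pi(\kk))\bigr).\]
\end{lemma}

\begin{proof}
  Only $n_1,n_2,n_3 \le B$ contribute. For each such triple, we apply
  Lemma~\ref{lem:three} with
  \[P=\frac{B}{D(\kk)n_1^2n_2^2n_3^3}, \qquad Q=\frac{n_1n_2n_3}{W(\kk)}.\]
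  Omitting $D(\kk)$ and $W(\kk)$ changes $\log P$ and $\log Q$, and hence
  $\log^+\min\{P,Q\}$, by at most $3\log\Pi(\kk)$. Furthermore,
  $\log^+\min\{X,Y\}=\log^+X-\log^+(X/Y)$ for $X>0$ and $Y \ge 1$. Up to the
  stated error, $M_\kk(B)$ is therefore
  \begin{equation}\label{eq:simplices}
    \frac{\omega_\infty}{2}\sum_{n_1,n_2,n_3 \ge 1}\frac{1}{n_1n_2n_3}
    \left(\log^+\frac{B}{n_1^2n_2^2n_3^3}
      -\log^+\frac{B}{n_1^3n_2^3n_3^4}\right),
  \end{equation}
  where the terms with some $n_i>B$ vanish.

  For $X>0$, $j \in \{1,2,3\}$ and $e \in \{2,3,4\}$, comparison of a
  decreasing sum with its integral gives
  \[\sum_{n \ge 1}\frac 1 n\left(\log^+\frac{X}{n^e}\right)^j
  = \frac{(\log^+X)^{j+1}}{e(j+1)}+O\bigl((\log^+X)^j\bigr).\]
  Using this for $n_3,n_2,n_1$ in turn, we find that \eqref{eq:simplices} is
  \[\frac{\omega_\infty}{2}\cdot\frac{1}{4!}
  \left(\frac{1}{12}-\frac{1}{36}\right)(\log B)^4+O((\log B)^3),\]
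  and the leading coefficient equals $\omega_\infty/864$.
\end{proof}

\section{The final step}\label{sec:final}

It remains to write $\theta$ as a sum over divisors. The notation
$\kk \mid \ee$ means that $k_i \mid \e_i$ for all $i$.

\begin{lemma}\label{lem:convolution}
  There is a function $g:\ZZp^6 \to \RR$ with
  $\theta(\ee)=\sum_{\kk \mid \ee}g(\kk)$ and
  \[\sum_\kk\frac{|g(\kk)|}{\Pi(\kk)^{3/4}}<\infty, \qquad
  \sum_\kk\frac{g(\kk)}{\Pi(\kk)}=\prod_p\left(1-\frac 1 p\right)^5
  \left(1+\frac 5 p+\frac 1{p^2}\right).\]
\end{lemma}

\begin{proof}
  For $J \subset \{1,\dots,6\}$, put
  $g_p(J):=\sum_{I \subset J}(-1)^{\#J-\#I}\theta_p(I)$, so that
  $\theta_p(I)=\sum_{J \subset I}g_p(J)$. Let $g(\kk):=\prod_pg_p(I_p(\kk))$ if
  every $k_i$ is squarefree, and $g(\kk):=0$ otherwise. Multiplying over all
  primes gives $\theta(\ee)=\sum_{\kk \mid \ee}g(\kk)$.

  We have $g_p(\emptyset)=1$, $|g_p(\{i\})| \le 2/p$ for all $i$, and
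  $g_p(J) \ll 1$ for all $J$. So the first series is an Euler product with
  factors $1+O(p^{-3/2})$, and it converges. With $t=1/p$, the Euler factor of
  the second series is
  \[\begin{split}
    \sum_Jg_p(J)t^{\#J} &= \sum_I\theta_p(I)\,t^{\#I}(1-t)^{6-\#I}\\
    &= (1-t)^6+(6-4t)\,t(1-t)^5+5(1-t)\,t^2(1-t)^4\\
    &= (1-t)^5(1+5t+t^2),
  \end{split}\]
  where the three terms in the middle line come from $\#I=0,1,2$.
\end{proof}

We insert $\theta(\ee)=\sum_{\kk \mid \ee}g(\kk)$ into the finite sum of
Lemma~\ref{lem:first} and write $\e_i=k_in_i$. Since $D$, $W$ and $\Pi$ are
Laurent monomials, Lemma~\ref{lem:six} gives
\[\begin{split}
  N_{U,H}(B) ={}& B\sum_\kk\frac{g(\kk)}{\Pi(\kk)}M_\kk(B)+O(B(\log B)^2)\\
  ={}& \frac{\omega_\infty}{864}B(\log B)^4\sum_\kk\frac{g(\kk)}{\Pi(\kk)}\\
  &+O\left(B(\log B)^3\sum_\kk\frac{|g(\kk)|\log(2\Pi(\kk))}{\Pi(\kk)}\right).
\end{split}\]
By Lemma~\ref{lem:convolution}, the series in the error term converges, and the
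series in the main term is the required Euler product. The theorem follows.
\qed

\begin{thebibliography}{TBTT26}

\bibitem[Bro22]{Browning} T.~D. Browning, \emph{Revisiting the Manin--Peyre
    conjecture for the split del Pezzo surface of degree 5}, New York J. Math.
  \textbf{28} (2022), 1193--1229.

\bibitem[BD09]{BD} T.~D. Browning and U.~Derenthal, \emph{Manin's conjecture
    for a quartic del Pezzo surface with $\mathbf A_4$ singularity}, Ann. Inst.
  Fourier \textbf{59} (2009), no.~3, 1231--1265.

\bibitem[Der07]{Der07} U.~Derenthal, \emph{Manin's conjecture for a quintic del
    Pezzo surface with $\Atwo$ singularity}, arXiv:0710.1583 (2007).

\bibitem[Der09]{Der09} U.~Derenthal, \emph{Counting integral points on
    universal torsors}, Int. Math. Res. Not. (2009); arXiv:0810.4122.

\bibitem[DL15]{DL} U.~Derenthal and D.~Loughran, \emph{Equivariant
    compactifications of two-dimensional algebraic groups}, Proc. Edinb. Math.
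  Soc. \textbf{58} (2015); arXiv:1212.3518.

\bibitem[FMT89]{FMT} J.~Franke, Yu.~I. Manin, and Yu.~Tschinkel, \emph{Rational
    points of bounded height on Fano varieties}, Invent. Math. \textbf{95}
  (1989), 421--435.

\bibitem[Lou12]{Loughran} D.~Loughran, \emph{Manin's conjecture for a singular
    quartic del Pezzo surface}, J. Lond. Math. Soc. \textbf{86} (2012);
  arXiv:1109.6253.

\bibitem[Pey95]{Peyre} E.~Peyre, \emph{Hauteurs et mesures de Tamagawa sur les
    vari\'et\'es de Fano}, Duke Math. J. \textbf{79} (1995), 101--218.

\bibitem[Sal98]{Salberger} P.~Salberger, \emph{Tamagawa measures on universal
    torsors and points of bounded height on Fano varieties}, Ast\'erisque
  \textbf{251} (1998), 91--258.

\bibitem[TBTT26]{TTT} R.~Takloo-Bighash, S.~Tanimoto, and Yu.~Tschinkel,
  \emph{Manin's conjecture for equivariant compactifications of algebraic
    groups and homogeneous spaces}, arXiv:2612.37749 (2026).

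\bibitem[TT12]{TT} S.~Tanimoto and Yu.~Tschinkel, \emph{Height zeta functions
    of equivariant compactifications of semi-direct products of algebraic
    groups}, Contemp. Math. \textbf{566} (2012), 119--157.

\bibitem[Wan23]{Wang} V.~Y. Wang, \emph{Asymptotic growth of
    translation-dilation orbits}, preprint (2023).

\end{thebibliography}

\end{document}
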